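# Forbidden Triangles in Homogeneous 2-multi-tournaments

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. General results on primitive binary structures. 3. The case without the strict order property. 4. The new structures.

## Chapter 1. Introduction

### 1.1 Homogeneous structures

A countable relational structure is *homogeneous* if each isomorphism between two of its finite substructures is induced by an automorphism. By Fraïssé's theorem, classifying these structures amounts to classifying amalgamation classes. This has been done for graphs (Lachlan and Woodrow [9]), tournaments (Lachlan [8]), digraphs and ordered graphs (Cherlin [3], [4, Vol. I]), and metrically homogeneous graphs of diameter 3 (Amato, Cherlin and Macpherson [1]). Most of the second volume of [4] concerns the following language, for which the problem is open.

**Definition 1.1.** A *2-multi-tournament* is a tournament whose arcs are coloured 1 and 2. In infinite ones we assume that both colours occur. We write $x\to_i y$ if $(x,y)$ is an $i$-arc. The triangles are
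$$L_{ijk}:\ x\to_i y\to_j z,\ x\to_k z,\qquad\qquad C_{ijk}:\ x\to_i y\to_j z\to_k x .$$
A *renaming* is a composition of operations that exchange the colours or reverse all arcs of one colour.

A finite structure is *forbidden* in $M$ if it does not embed in $M$. A minimal forbidden structure is a *constraint*. We write $\mathrm{Forb}(\mathcal F)$ for the class of finite structures embedding no member of $\mathcal F$.

Cherlin's approach begins with the forbidden triangles. He classifies the imprimitive homogeneous 2-multi-tournaments, and those whose constraints are all triangles. He then sets out to show that infinite primitive ones exhibit no further sets of forbidden triangles, but his case analysis leaves some sets undecided. The problem is therefore the following.

**Question 1.2** (Cherlin [4, Vol. II]). Let $\mathcal T$ be the set of forbidden triangles of an infinite primitive homogeneous 2-multi-tournament. Must $\mathrm{Forb}(\mathcal T)$ be an amalgamation class?

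The answer is no.

**Theorem A.** *Each of $\{L_{221}\}$ and $\{L_{221},C_{111}\}$ is the set of forbidden triangles of an infinite primitive homogeneous 2-multi-tournament with strong amalgamation. Neither set defines an amalgamation class.*

We also locate the cause of the failure. A structure has the *strict order property* if some partial order on tuples, definable with parameters, has an infinite chain.

**Theorem B.** *Up to renaming, the infinite primitive homogeneous 2-multi-tournaments with strong amalgamation and without the strict order property are exactly the Fraïssé limits of*

1. $\mathrm{Forb}(\mathcal F)$, *and*
2. $\mathrm{Forb}(\mathcal F\cup\{C_{221}\})$, *where $\mathcal F$ contains $C_{222}$ or $L_{222}$.*

*Here $\mathcal F$ is a set of finite tournaments with at least three vertices, all of whose arcs have colour 2. For these structures, Question 1.2 has a positive answer.*

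The classes in Theorem B are of the familiar free and semi-free kinds studied in [3, 4]. The new assertion is that there are no others. We do not classify the structures with the strict order property. Nothing below relies on Cherlin's case analysis, and we do not claim to decide every case it leaves.

Our method for Theorem B is loosely inspired by Aranda's work on homogeneous simple 3-graphs [2], which was continued by Koponen [7]. In a binary language, the type of a vertex over a union is determined by its types over the parts. Aranda combines this with the Independence Theorem to solve amalgamation problems one vertex at a time, and he controls the predicates through the indiscernible sequences that fit inside a neighbourhood.

Our structures need not be simple. We use sequences inside the neighbourhoods of an arc to prove a one-sided substitute for the Independence Theorem (Proposition 3.4), and then apply it in the same way. The construction for Theorem A resembles his structure $C(\Gamma)$, which comes from a graph taken up to switching (see also Seidel [10]). We switch integer labels instead, and amalgamate them by an asymmetric form of the shortest path completion used for semigroup-valued metric spaces (see [6]).

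Apart from Fraïssé's and Ramsey's theorems and basic facts on $\omega$-categoricity, we use one result.

**Theorem 1.3** (Simon [11, Section 2 and Lemma 7.1]). *A structure homogeneous in a finite binary language carries an automorphism-invariant rank $\operatorname{rk}$, with values in $\mathbb N$, on nonempty definable sets and on types over finite sets. It has the following properties.*

1. *$\operatorname{rk}(a/C)=0$ if and only if $a$ is algebraic over $C$, and enlarging $C$ does not increase $\operatorname{rk}(a/C)$.*
2. *$\operatorname{rk}(ab/C)=\operatorname{rk}(a/bC)+\operatorname{rk}(b/C)$.*
3. *The rank of a $C$-definable set is the largest rank over $C$ of its elements.*
4. *A set of rank at least 2 has an infinite definable subset of smaller rank.*
5. *A set with a definable partition into infinitely many infinite classes has rank at least 2.*

Chapter 2 contains results valid for any finite binary language. Theorem B is proved in Chapter 3. Theorem A is proved in Chapter 4, which can be read independently.

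## Chapter 2. General results on primitive binary structures

In this chapter $M$ is infinite, primitive, homogeneous in a finite binary language, and has strong amalgamation. Let $L$ be the finite set of types of ordered pairs of distinct vertices. We write $t(x,y)\in L$ for the type of $(x,y)$, and $r'$ for the converse of $r$.

For a finite set $A$, a *sort over $A$* is an orbit of $\mathrm{Aut}(M/A)$ on $M\setminus A$. Two vertices lie in the same sort, written $x\equiv_A y$, exactly when $t(x,a)=t(y,a)$ for all $a\in A$. Strong amalgamation says that every sort is infinite. We often use this tacitly to choose a vertex outside a given finite set.

**Observation 2.1.** *There is $e\in L$ such that for every finite $A$ and $u\notin A$ there are $u^-,u^+\equiv_A u$ with $t(u^-,u)=t(u,u^+)=e$.*

*Proof.* For fixed $u$, the sets $\{t(u,x): x\equiv_A u,\ x\ne u\}$ are nonempty and decrease as $A$ grows. They therefore have a common member $e$, and by transitivity it serves for all $u$. An automorphism over $A$ taking $u^+$ to $u$ takes $u$ to a suitable $u^-$. ∎

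We fix such an $e$. We call $u^\pm$ *clones* of $u$ over $A$, and pairs of type $e$ *$e$-arcs*. Repeated cloning produces in every sort an infinite *$e$-chain*, that is, a sequence $(a_i)$ with $t(a_i,a_j)=e$ for $i<j$.

**Lemma 2.2.** *If an $A$-definable equivalence relation on a sort over $A$ has an infinite class, then it has finitely many classes.*

*Proof.* The classes are conjugate, so it suffices to show that $\operatorname{rk}(M)=1$. By Theorem 1.3, some sort over a finite set $B$ has rank 1. Take an $e$-chain $(a_i)$ in it, so that $\operatorname{rk}(a_m/Ba_{<m})=1$ for all $m$. The sequence $\operatorname{rk}(B/a_{<m})$ is eventually constant, and additivity then gives $\operatorname{rk}(a_m/a_{<m})=1$ for some $m$. Choose the least such $m$, and suppose $m\geq1$.

Let $C=a_{<m-1}$, and let $N$ be the sort of $a_{m-1}$ over $C$. Every $e$-arc $(x,y)$ in $N$ satisfies $\operatorname{rk}(y/Cx)=1$, and hence $\operatorname{rk}(x/Cy)=1$ by additivity.

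The $e$-arcs, with directions ignored, connect $N$. If $C$ is empty, this follows from primitivity. Otherwise let $c$ be the last element of $C$. For $x,y\in N$, a clone $c^+$ over $(C\setminus\{c\})xy$ lies in $N$ and is joined to both $x$ and $y$.

Along a path $x_0,x_1,\dots$ in $N$ we have, for $i\ge1$,
$$\operatorname{rk}(x_{i+1}/Cx_0)+\operatorname{rk}(x_i/Cx_0x_{i+1})=\operatorname{rk}(x_i/Cx_0)+\operatorname{rk}(x_{i+1}/Cx_0x_i).$$
The second term is at least 1 and the last is at most 1. By induction, every element of $N$ has rank at most 1 over $Cx_0$. Thus $\operatorname{rk}(N)=1$, contrary to the choice of $m$. ∎

**Definition 2.3.** Let $(u,u')$ be an $e$-arc. A vertex $w\neq u,u'$ is *level* if $t(u,w)=t(u',w)$.

A *pattern* on a finite set $Z\subseteq M\setminus\{u,u'\}$ is a map $p:Z\to L$. A vertex $x\notin Z$ *realises* $p$ if $t(x,z)=p(z)$ for all $z\in Z$. The pattern is *admissible* for $(u,u')$ if, for every finite set $W$ of level vertices, it is realised in the sort of $u$ over $W$.

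The patterns realised by $u$ and $u'$ are admissible. There are finitely many patterns on $Z$, so there is a single finite level set $W$ such that every pattern on $Z$ realised in the sort of $u$ over $W$ is admissible. We say that such a $W$ is *large for $Z$*. In particular, admissible patterns extend to larger sets.

**Lemma 2.4.** *Let $p$ be admissible for $(u,u')$, and let $W$ be a finite level set. Then $p$ is realised by some $x\equiv_W u$ with $t(u,x)=e$, and by some $x\equiv_W u$ with $t(x,u')=e$.*

*Proof.* Let $Z$ be the domain of $p$, and let $w=u^-$ be a clone over $ZWu'$. Then $t(w,u)=t(w,u')=e$, so $w$ is level. Realise $p$ by some $x\equiv_{Ww}u$, so that $t(w,x)=e$. Now apply an automorphism over $ZW$ taking $w$ to $u$. For the second assertion, use a clone $(u')^+$ over $ZWu$. ∎

A *test* for $(u,u')$ is a pair $(v,B)$, where $B\subseteq L$, $t(u,v)\in B$ and $t(u',v)\notin B$. For two tests, write $(a,A)\Rightarrow(v,B)$ if every admissible pattern $p$ on $\{a,v\}$ with $p(a)\in A$ has $p(v)\in B$. This is a quasi-order, invariant under $\mathrm{Aut}(M/uu')$.

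**Lemma 2.5.** *If $M$ does not have the strict order property, then no $e$-arc has an infinite sequence of tests $(v_0,B_0)\Rightarrow(v_1,B_1)\Rightarrow\cdots$ with $v_i\neq v_{i+1}$ for all $i$.*

*Proof.* Given such a sequence for $(u,u')$, choose $i<j$ with $v_i\equiv_{uu'}v_j$ and $B_i=B_j=B$. The relation $(y,B)\Rightarrow(z,B)$ is a definable quasi-order on the sort of $v_i$ over $uu'$. It is symmetric: iterating an automorphism that takes $y$ to a strictly larger $z$ would give an infinite strict chain.

Hence the tests at $y=v_i$ and $z=v_{i+1}$ imply each other. Let $W$ be large for $\{y,z\}$, and let $P$ and $Q$ be the sorts of $u$ and $y$ over $W$. For $x\in P\setminus\{y,z\}$,
$$t(x,y)\in B\iff t(x,z)\in B_{i+1}.$$

For $q\in Q$ put $X(q)=\{x\in P\setminus\{q\}:t(x,q)\in B\}$. Write $q_1\sim q_2$ if $X(q_1)$ and $X(q_2)$ have finite symmetric difference. As all sorts are infinite, that difference is then contained in $\{q_1,q_2\}$. Every $q\equiv_{Wz}y$ satisfies $q\sim y$, so $\sim$ has finitely many classes by Lemma 2.2.

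Choose representatives of the classes, and an infinite $e$-chain in $P$ avoiding them. Two terms $u_1,u_2$ of the chain, with $t(u_1,u_2)=e$, belong to the same sets $X(q)$ as $q$ ranges over the representatives. They therefore do so as $q$ ranges over $Q\setminus\{u_1,u_2\}$. But $u_1u_2\equiv_W uu'$, and $X(y)$ contains $u$ and not $u'$. This is a contradiction. ∎

**Definition 2.6.** Write $r\rightsquigarrow s$ if $\mathrm{Age}(M)$ is closed under changing the type of one pair from $r$ to $s$. Equivalently, whenever $t(u,v)=r$ and $A$ is a finite set avoiding $u$ and $v$, there is $x\equiv_A u$ with $t(x,v)=s$.

This is a quasi-order on $L$, and $r\rightsquigarrow s$ implies $r'\rightsquigarrow s'$.

**Proposition 2.7.** *Suppose that $M$ does not have the strict order property. If $\rightsquigarrow$ is an equivalence relation, then it has only one class.*

*Proof.* Suppose it has several. Call $(r,K,B)$ a *state* if $B$ is a union of classes and some $e$-arc $(u,u')$ has a test $(v,B)$ such that $t(u,v)=r$ and all admissible values at $v$ lie in $K$. A test $(v,B)$ for an arbitrary $e$-arc $(u,u')$ *belongs to* this state if $t(u,v)=r$ and $t(u',v)\in K$.

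States exist. Fix $v$, and join two vertices having inequivalent types to $v$ by a path of $e$-arcs avoiding $v$. The ends of some arc on the path have inequivalent types to $v$, and we may take $K=L$.

**Claim.** *For every state $\sigma$ there is a state $\sigma_1$ such that every test belonging to $\sigma_1$ implies a test, at a different vertex, belonging to $\sigma$.*

Let $\sigma=(r,K,B)$ be witnessed by $u,u',v$. No type outside $B$ is equivalent to $r$. By homogeneity there is therefore a finite set $A$, avoiding $u$ and $v$, such that $t(x,v)\in B$ for all $x\equiv_A u$ other than $v$. Moving $A$ over $uv$, we may assume $u'\notin A$. Let $W$ be large for $Z=A\cup\{v\}$.

Choose a minimal $A_1\subseteq A$ such that $t(x,v)\in B$ for all $x\equiv_{WA_1}u$ other than $v$. It is nonempty, as $x=u'$ shows. Pick $a\in A_1$, put $W_1=W\cup(A_1\setminus\{a\})$, and let $P$ be the sort of $u$ over $W_1$, with $a$ and $v$ removed. Define
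$$r_1=t(u,a),\qquad K_1=\{t(x,a):x\in P\},\qquad B_1=K_1\setminus\{t(x,a):x\in P,\ t(x,v)\notin B\}.$$
By Definition 2.6, $K_1$ and $B_1$ are unions of classes. The choice of $A_1$ gives $r_1\in B_1$ and $B_1\neq K_1$.

Let $s\in K_1\setminus B_1$. Take $x\in P\setminus Z$ with $t(x,a)=s$ and $t(x,v)\notin B$. Its pattern on $Z$ is admissible. So $t(x,v)\in K$, and by Lemma 2.4 we may assume $t(u,x)=e$.

For the arc $(u,x)$, the set $W_1$ is level. Thus all admissible values at $a$ lie in $K_1$, and $(a,B_1)\Rightarrow(v,B)$. It follows that $\sigma_1=(r_1,K_1,B_1)$ is a state. As $s$ was arbitrary, homogeneity proves the Claim.

There are finitely many states, so a map $\sigma\mapsto\sigma_1$ as in the Claim has a cycle. Following it backwards indefinitely gives a sequence of tests that contradicts Lemma 2.5. ∎

## Chapter 3. The case without the strict order property

Here $M$ is an infinite primitive homogeneous 2-multi-tournament with strong amalgamation and without the strict order property. Thus $L=\{1,1',2,2'\}$, where $t(x,y)=i$ means $x\to_i y$. We first prove the substitute for the Independence Theorem, and then find the constraints.

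### 3.1 Amalgamating outgoing arcs

**Observation 3.1.** *After renaming, $2\rightsquigarrow1$, and we may take $e=1$.*

*Proof.* If $\rightsquigarrow$ related no types of different colours, it would be an equivalence relation with at least two classes, contrary to Proposition 2.7. So we may assume $2\rightsquigarrow1$. The set of types satisfying Observation 2.1 is closed under converses and under $\rightsquigarrow$, and hence contains 1. ∎

Any 2-arc in a member of the age can now be replaced by a 1-arc with the same direction. We call this *flattening*. Flattening an admissible pattern at vertices that are not level gives an admissible pattern. Put $D_1=\{1,2\}$ and $D_{1'}=\{1',2'\}$.

**Lemma 3.2.** *After reversing all arcs if necessary, the following holds. If $(u,u')$ is a 1-arc, $Z$ is finite, and $\{t(u,z),t(u',z)\}=\{1,1'\}$ for all $z\in Z$, then the constant pattern $1$ on $Z$ is admissible.*

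*Proof.* Reversing all arcs preserves Observation 3.1. So it suffices to prove the statement for one of the constants $m\in\{1,1'\}$.

Suppose it fails for $m$, and take a counterexample with $|Z|$ least. Put
$$Z_0=\{z\in Z:t(u,z)=m\},\qquad Z_1=\{z\in Z:t(u',z)=m\}.$$
Both are nonempty, because the patterns of $u$ and $u'$ are admissible. Let $W$ be large for $Z$. For $z\in Z$, the constant pattern $m$ on $Z\setminus\{z\}$ is admissible. Extending it to $Z$ and flattening gives an admissible pattern $p_z$, which must have value $m'$ at $z$.

If $|Z_0|\geq2$, take $z\in Z_0$ and realise $p_z$ by some $x\equiv_W u$ with $t(u,x)=1$. The set $W\cup(Z_0\setminus\{z\})$ is level for $(u,x)$, so this arc and $Z_1\cup\{z\}$ form a smaller counterexample. If $|Z_1|\geq2$, argue in the same way with $z\in Z_1$ and an arc $(x,u')$.

So $Z_0=\{y\}$ and $Z_1=\{z\}$, and flattening shows that $(y,D_m)\Rightarrow(z,D_{m'})$. By homogeneity, for every 1-arc, every vertex $y$ with types $(m,m')$ has such a partner $z$ with types $(m',m)$. If this holds for both values of $m$, we obtain a sequence that contradicts Lemma 2.5. ∎

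**Observation 3.3.** *Any two vertices of a sort are joined within it by a path of at most two 1-arcs. The midpoint, if there is one, can be chosen outside any finite set.*

*Proof.* Let $x\to_2y$ lie in a sort over $A$. Take a clone $x^+$ over $Ay$ and flatten its arc to $y$. ∎

**Proposition 3.4.** *Let $P$ be a sort over $W$, and let $Z$ be a finite set disjoint from $W$. If every $z\in Z$ receives a 1-arc from some vertex of $P$, then some vertex of $P$ sends 1-arcs to all of $Z$.*

*Proof.* Choose $x\in P\setminus Z$ with as many 1-arcs to $Z$ as possible. By flattening, assume that it has only types $1$ and $1'$ to $Z$. Suppose that $t(x,z)=1'$ for some $z\in Z$.

There is a path of 1-arcs in $P\setminus\{z\}$ between $x$ and a vertex of type 1 to $z$. One of its arcs has an end with type in $D_{1'}$ to $z$ and an end with type in $D_1$ to $z$. By flattening and homogeneity over $Wz$, the vertex $x$ is joined by a 1-arc, in some direction, to a vertex $y\in P$ with $t(y,z)=1$. We may assume that $y\notin Z$ and that $y$ has only types $1$ and $1'$ to $Z$.

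Let $Z_0$ be the set of vertices of $Z$ on which $x$ and $y$ differ. Then $W\cup(Z\setminus Z_0)$ is level for the arc between them. Lemma 3.2 gives a vertex of $P$ that agrees with $x$ on $Z\setminus Z_0$ and has type 1 to all of $Z_0$. This contradicts the choice of $x$. ∎

**Corollary 3.5.** *No vertex of a constraint is the tail of two 1-arcs.*

*Proof.* If $x\to_1y$ and $x\to_1z$ in a constraint $F$, embed $F\setminus\{x\}$ and apply Proposition 3.4 with $W=F\setminus\{x,y,z\}$ and $Z=\{y,z\}$. This embeds $F$. ∎

**Observation 3.6.** *Every triangle containing a 1-arc embeds in $M$, except possibly one of $L_{221}$ and $C_{221}$.*

*Proof.* Cloning the ends of a 2-arc gives $L_{122}$ and $L_{212}$. Flattening these gives $L_{112}$, $L_{121}$, $L_{211}$ and $L_{111}$.

If $C_{112}$ were forbidden, then by flattening no 2-arc $(x,y)$ would lie on a directed triangle. The out-neighbourhood of $y$ in the underlying tournament would be properly contained in that of $x$, giving the strict order property. So $C_{112}$ embeds, and hence so does $C_{111}$.

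Finally, flattening the arc that closes a path $x\to_2y\to_2z$ gives $L_{221}$ or $C_{221}$. ∎

### 3.2 Both triangles embed

**Proposition 3.7.** *If $L_{221}$ and $C_{221}$ both embed in $M$, then no constraint contains a 1-arc.*

*Proof.* Call a constraint *bad* if it contains a 1-arc, and suppose that $F$ is bad of least size $n$. By Observation 3.6, $n\geq4$. Let $u\to_1v$ in $F$, let $B=F\setminus\{u,v\}$, and let $B^*$ be a disjoint copy of $B$. We call $B$ and $B^*$ the *sides*.

Join every vertex of $B$ to every vertex of $B^*$ by a 1-arc, with directions to be chosen. These are the *cross arcs*. Form $H_1$ by adding a vertex $w$ related to $B$ as $u$ is, and to $B^*$ as $v$ is. Form $H_2$ in the same way with $u$ and $v$ exchanged.

If both embedded in $M$, we could amalgamate them over $B\cup B^*$ and flatten the new arc. Either direction of that arc gives a copy of $F$. So, for every choice of cross arcs, $H_1$ or $H_2$ contains a constraint $G$.

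This $G$ meets both sides, say in $s$ and $t$ vertices. It is therefore bad, and $s+t\geq n-1$. Its cross arcs have distinct tails by Corollary 3.5, so $st\leq s+t$. This leaves two possibilities:

- **(I)** $G$ consists of $w$, one whole side, and one vertex $c$ of the other side, its *centre*.
- **(II)** $s=t=2$, and the cross arcs of $G$ form a directed 4-cycle.

First direct all cross arcs from $B$ to $B^*$. Then $G$ is of kind (I) with $c\in B^*$, and $B$ contains no 1-arc by Corollary 3.5. Since $F$ and $(u,v)$ were arbitrary,

$$\text{no bad constraint of size } n \text{ has two disjoint 1-arcs.}\tag{3.1}$$

Moreover, $G$ has size $n$, and $c$ receives $n-2$ 1-arcs. Replacing $F$ by $G$, we may assume that $v$ receives a 1-arc from every vertex of $B$ except possibly one, which we call $o$.

In $H_1$ or $H_2$, call the side on which $w$ behaves as $v$ the *$v$-side*. All its vertices other than $o$ or $o^*$ send 1-arcs to $w$. For any choice of cross arcs, the following now hold.

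- Kind (II) does not occur. If $w\in G$, a vertex of the $v$-side is the tail of two 1-arcs. If $w\notin G$, then $n=4$ and (3.1) fails.
- The centre lies on the $v$-side. Otherwise a 1-arc from the $v$-side to $w$ is disjoint from the cross arc between $c$ and $o$ or $o^*$, contrary to (3.1).
- If $c\neq o,o^*$, then $c\to_1w$, so $c$ is the tail of no cross arc.

Next direct the cross arcs from $o^*$ to $B$, from $B\setminus\{o\}$ to $B^*\setminus\{o^*\}$, and from $B^*\setminus\{o^*\}$ to $o$. Every vertex but $o$ is the tail of a cross arc, and $o^*$ is the tail of at least two. So we obtain a constraint $G_0$ with centre $o$, all of whose cross arcs point to $o$.

Reversing any one cross arc of $G_0$ gives a member of the age. To see this, amalgamate the two substructures that omit an end of the arc, and flatten.

Finally, direct the cross arcs so that every vertex is the tail of one. This is possible because $|B|\geq2$. The centre of $G$ is then $o$ or $o^*$, and it is the tail of exactly one cross arc. Hence $G$ is isomorphic to $G_0$ with one cross arc reversed, a contradiction. ∎

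### 3.3 The remaining case

**Proposition 3.8.** *If $L_{221}$ or $C_{221}$ is forbidden, then it is the only constraint containing a 1-arc.*

*Proof.* Let $x\ll y$ mean $x\to_2y$ if $C_{221}$ is forbidden, and $y\to_2x$ if $L_{221}$ is forbidden. In both cases the forbidden triangle is $x\ll a\ll y$ with $y\to_1x$. Amalgamating and flattening gives the following.

(∗) If a finite structure contains $x\ll a\ll y$ with $x\to_1y$, and its substructures omitting $x$ and omitting $y$ both embed in $M$, then it embeds in $M$.

Suppose that some constraint with at least four vertices contains a 1-arc. Call such a constraint *extremal* if it has the fewest vertices and, subject to that, the fewest 2-arcs. Let $F$ be extremal, and let $y\to_1x$ in $F$.

Add a vertex $a$ with $y\ll a\ll x$. For every other $z\in F$, put $z\to_1a$ if $z\ll y$, and $a\to_1z$ otherwise. Let $F_x$ and $F_y$ be obtained from this structure by deleting $x$ and $y$ respectively. By (∗), one of them is forbidden.

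Neither contains the forbidden triangle. In $F_x$ it would have to be $z\ll y\ll a$ with $a\to_1z$, which the definition of $a$ excludes. In $F_y$ it would have to be $a\ll x\ll z$ with $z\to_1a$. Then $x\ll z\ll y$, and $F$ itself would contain the forbidden triangle.

So a constraint inside $F_x$ or $F_y$ contains $a$, has at least four vertices, and contains a 1-arc. By extremality it is all of $F_x$ or all of $F_y$. Applying Corollary 3.5 to $a$, we find at least $|F|-3$ vertices $z$ with $z\ll y$. By (∗), $F_x$ is then not a constraint, so $F_y$ is.

In $F_y$ the vertex $a$ lies on only one 2-arc. By extremality, $y$ lies on at most one 2-arc of $F$. Thus $|F|=4$, exactly one $z$ satisfies $z\ll y$, and $F_y$ is also extremal. By Corollary 3.5 the fourth vertex $w$ satisfies $w\to_1y$. We have shown:

(∗∗) In an extremal constraint, the tail $y$ of any 1-arc receives a 1-arc, and lies on exactly one 2-arc, which has the form $z\ll y$.

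Apply this in $F=\{x,y,z,w\}$. Since $z\ll y$, the vertex $z$ is not the tail of a 1-arc. The vertex $w$ is such a tail. Its incoming 1-arc must come from $x$, and so $z\ll w$. But in $F_y$ we have both $z\to_1a$ and $z\ll w$, contrary to (∗∗). ∎

*Proof of Theorem B.* By Propositions 3.7 and 3.8, every constraint has only 2-arcs, apart from possibly one of $C_{221}$ and $L_{221}$. By flattening, forbidding $C_{221}$ forbids $C_{222}$, and forbidding $L_{221}$ forbids $L_{222}$. Reversing the 1-arcs turns $L_{221}$ into $C_{221}$. So $M$ is on the list.

Conversely, the classes of the first kind are amalgamated strongly by adding 1-arcs in any direction. For the second kind, direct each new 1-arc from $x$ to $y$ whenever there is a path $x\to_2a\to_2y$.

This rule could fail only on a directed cycle $x\to_2a\to_2y\to_2b\to_2x$ with $a$ and $b$ in the base. But a 1-arc between $a$ and $b$ would form $C_{221}$ with $x$ or with $y$. A 2-arc would form $C_{222}$ with one of them and $L_{222}$ with the other. So the rule never fails, and the limit contains no directed 4-cycle of 2-arcs. All the limits embed $L_{112}$ and $L_{122}$, so they are primitive.

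To exclude the strict order property we use the usual cycle argument for free amalgamation (see [5]). Given a definable order with an infinite chain, absorb the parameters into the tuples. By Ramsey's theorem, and reversing the order if necessary, there is an indiscernible increasing sequence $(a_i)$. Its terms are disjoint outside a common part $R$.

Take five tuples $b_i$ ($i\in\mathbb Z/5$), disjoint outside $R$, with $b_ib_{i+1}\cong a_0a_1$. Leave the other pairs undefined. Every fully defined subset lies in some $b_ib_{i+1}$. Any four vertices miss some $b_i\setminus R$, so the arcs defined among them occur in $M$. The amalgamation rule therefore completes this configuration to a member of the age. The order then has a cycle, which is impossible.

The last assertion of the theorem follows by keeping only the triangles in $\mathcal F$. ∎

## Chapter 4. The new structures

We now label the arcs by integers, amalgamate the labels, and reduce them modulo 4. Each triangle will retain enough information to recover the labels up to switching.

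### 4.1 Lifts

**Definition 4.1.** A *periodic product* is an associative operation $\circ$ on $\mathbb Z$ such that, for all integers $u,v,w,i,j$:

- **(P1)** $(v+4i)\circ(w+4j)=(v\circ w)+4(i+j)$;
- **(P2)** $u+(v\circ w)\leq0$ if and only if $v+(w\circ u)\leq0$;
- **(P3)** $v+w\leq v\circ w$, and $(v\circ w)+\big((1-w)\circ(1-v)\big)\leq4$.

A *lift* of a finite 2-multi-tournament is an integer-valued function $d$ on ordered pairs of distinct vertices such that $d(x,y)\equiv i\pmod4$ whenever $x\to_iy$, and, for distinct $x,y,z$,
$$d(x,y)+d(y,x)=1,\qquad d(x,z)\leq d(x,y)\circ d(y,z).\tag{4.1}$$
Let $\mathcal K(\circ)$ be the class of finite 2-multi-tournaments that have a lift.

The inequality in (4.1) says that $d(z,x)+\big(d(x,y)\circ d(y,z)\big)>0$. By (P2) it is invariant under cyclic permutations of $x,y,z$, so each triangle imposes two conditions. If $d(x,y)=v$ and $d(y,z)=w$, they are
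$$1-\big((1-w)\circ(1-v)\big)\leq d(x,z)\leq v\circ w.\tag{4.2}$$
By (P3) this interval has at most four elements. Hence $d(x,z)$ is determined by $v$, $w$ and its own residue modulo 4.

**Observation 4.2.** *If $d$ is a lift and $h$ is an integer-valued function on the vertices, then the* switching *$d(x,y)+4h(y)-4h(x)$ is a lift. Any two lifts of a structure are switchings of each other.*

*Proof.* The first assertion follows from (P1). For the second, fix a vertex $a$ and switch one lift to agree with the other on all pairs containing $a$. By (4.2) they then agree everywhere. ∎

**Proposition 4.3.** *$\mathcal K(\circ)$ is a strong amalgamation class.*

*Proof.* The class is hereditary, so it suffices to amalgamate one-point extensions $A\cup\{x\}$ and $A\cup\{y\}$. This is trivial if $A$ is empty. Otherwise, by Observation 4.2, choose lifts that agree on $A$. We need an integer $k=d(x,y)$ such that, for all $a,b\in A$,
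$$k\leq d(x,a)\circ d(a,y),\qquad 1-k\leq d(y,b)\circ d(b,x).$$

Write $p=d(x,a)$, $q=d(a,y)$, $r=d(y,b)$ and $s=d(b,x)$. Such a $k$ exists if $(p\circ q)+(r\circ s)\geq1$ for all $a$ and $b$. By (P2) and associativity,
$$(r\circ s)+(p\circ q)\leq0\iff p+(q\circ r\circ s)\leq0\iff(q\circ r)+(s\circ p)\leq0.$$
If $a\neq b$, the last sum is at least $d(a,b)+d(b,a)=1$. If $a=b$, it is at least $q+r+s+p=2$ by (P3). So $k$ exists, and its residue determines the arc between $x$ and $y$. ∎

### 4.2 Two products

Let $\hat v$ be the least even integer that is at least $v$. Define $\circ_1$ and $\circ_2$ by
$$v\circ_i w=\begin{cases}\hat v+\hat w-1&\text{if }(v,w)\text{ is }i\text{-special},\\ \hat v+\hat w&\text{otherwise.}\end{cases}$$
Here a tuple is *2-special* if all its entries are odd. It is *1-special* if, in addition, at most one entry is congruent to 1 modulo 4.

**Lemma 4.4.** *Both $\circ_1$ and $\circ_2$ are periodic products.*

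*Proof.* (P1) is immediate. (P3) follows from the definition and the identity $\hat v+\widehat{1-v}=2$.

For associativity, note that $\widehat{v\circ_iw}=\hat v+\hat w$, and that $v\circ_iw$ is odd exactly when $(v,w)$ is $i$-special. For a 1-special pair, $v\circ_1w=v+w+1$ is congruent to 1 modulo 4 exactly when one of $v,w$ is. So either bracketing of $u\circ_iv\circ_iw$ equals $\hat u+\hat v+\hat w-1$ if $(u,v,w)$ is $i$-special, and $\hat u+\hat v+\hat w$ otherwise.

For (P2), put $\Sigma=\hat u+\hat v+\hat w$. Then $u+(v\circ_iw)\leq0$ exactly when one of the following holds:

- $\Sigma\leq0$;
- $\Sigma=2$, $u$ is odd, and $(v,w)$ is $i$-special.

For $i=2$ this is symmetric in $u,v,w$. If $\Sigma=2$ and all three are odd, then $u+v+w=-1$, so their residues are $1,1,1$ or some arrangement of $1,3,3$. The pair $(v,w)$ is 1-special precisely in the second case, so the condition is symmetric for $i=1$ as well. ∎

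Let $M_i$ be the Fraïssé limit of $\mathcal K(\circ_i)$. It is infinite, by strong amalgamation.

**Proposition 4.5.** *The only forbidden triangle of $M_1$ is $L_{221}$. The forbidden triangles of $M_2$ are $L_{221}$ and $C_{111}$. Both structures are primitive.*

*Proof.* The interval (4.2) contains every residue unless $(v,w)$ or $(1-w,1-v)$ is special. These cases are exclusive, and reading the triangle backwards exchanges them. If $(v,w)$ is special, the only missing residue is that of $v+w+2$. The possibilities are:

| $(v,w)$ mod 4 | Missing residue | Excluded triangle |
|---|---|---|
| $(3,3)$ | $0$ | $z\to_2y\to_2x,\ z\to_1x$ |
| $(1,3)$ | $2$ | $x\to_2z\to_2y,\ x\to_1y$ |
| $(3,1)$ | $2$ | $y\to_2x\to_2z,\ y\to_1z$ |
| $(1,1)$, for $\circ_2$ only | $0$ | $x\to_1y\to_1z\to_1x$ |

The first three rows give $L_{221}$ and the last gives $C_{111}$.

By homogeneity, a proper nontrivial invariant equivalence relation would consist of equality and the pairs of one colour. The triangles $L_{112}$ and $L_{122}$ exclude both colours. ∎

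**Proposition 4.6.** *Neither $\mathrm{Forb}(\{L_{221}\})$ nor $\mathrm{Forb}(\{L_{221},C_{111}\})$ is an amalgamation class.*

*Proof.* Take the base $\{a,b,p,q\}$ with $a\to_2b$, $p\to_1q$, and 1-arcs from each of $p,q$ to each of $a,b$. Extend it by $x$, and separately by $y$, as follows:
$$x\to_2a,\quad b\to_2x,\quad x\to_1p,\quad x\to_2q;$$
$$a\to_2y,\quad y\to_2b,\quad y\to_2p,\quad y\to_1q.$$

In each extension the 1-arcs form an acyclic digraph, so $C_{111}$ does not occur. The directed paths of two 2-arcs are $bxa$, $xab$, $abx$, $ayb$, $bxq$ and $ayp$. The first four are closed by 2-arcs. The last two are closed by $q\to_1b$ and $p\to_1a$. So $L_{221}$ does not occur either.

The vertices $x$ and $y$ cannot be identified, and every arc between them creates $L_{221}$:

| Arc | Copy of $L_{221}$ |
|---|---|
| $x\to_1y$ | $x,a,y$ |
| $y\to_1x$ | $y,b,x$ |
| $x\to_2y$ | $x,y,p$ |
| $y\to_2x$ | $y,x,q$ |

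So the two extensions have no amalgam in either class. ∎

Propositions 4.3, 4.5 and 4.6 prove Theorem A.

**Remark 4.7.** The operation $v\circ w=v+w+1$ is also a periodic product. Its limit $M_3$, which we have not seen in the literature, has no forbidden triangle, because (4.2) always has four elements. Every tournament of 1-arcs has a lift with values 0 and 1. So no renaming of $M_3$ has a linear or local order as its underlying tournament.

Nevertheless, no type in $M_3$ can be freely changed to another. Given $d(x,y)=k$, amalgamate over $\{x,y\}$ two vertices $a$ and $b$ with
$$d(x,a)\circ d(a,y)=k,\qquad d(y,b)\circ d(b,x)=1-k.$$
Consider any lift of a structure that agrees with this one except possibly on $\{x,y\}$. After switching, it agrees with $d$ on the pairs containing $a$, and then by (4.2) on those containing $b$. Its value at $(x,y)$ is therefore $k$. So $M_3$ has neither free amalgamation nor a colour whose arcs are oriented at random.

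Putting the two chapters together, we have proved:

**Theorem 4.8.** *Up to renaming, the infinite primitive homogeneous 2-multi-tournaments with strong amalgamation divide as follows.*

1. *Those without the strict order property are exactly:*
   - *(a) the limits of $\mathrm{Forb}(\mathcal F)$;*
   - *(b) the limits of $\mathrm{Forb}(\mathcal F\cup\{C_{221}\})$, where $\mathcal F$ contains $C_{222}$ or $L_{222}$.*

   *Here $\mathcal F$ is as in Theorem B. The forbidden triangles of each of these structures define an amalgamation class.*
2. *Those with the strict order property include $M_1$ and $M_2$, whose forbidden triangles do not define amalgamation classes.*
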